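\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{claim*}{Claim}
\newtheorem*{Samp}{The Sampling Process}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Bin}{Bin}

\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\big\langle #1 \big\rangle}
\newcommand{\Av}[1]{\Big\langle #1 \Big\rangle}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

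\title{Small covers in sparse hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In many covering problems, random and greedy constructions exceed the volume bound by a logarithmic factor, and an algebraic construction removes this factor. The basic example is the Hamming code, which dominates the hypercube $Q_n$ with $O(2^n/n)$ vertices. We study how many such economical covers there are, and whether any of them survive when a random set of vertices becomes unavailable.

We show that in every hypergraph with polynomially small codegrees, each economical cover almost contains a member of a short list of approximate covers. We deduce that if each vertex of $Q_n$ is deleted with probability $q \le 1/2$, then the remaining graph has domination number $O(2^n/n)$ if and only if $q \le n^{-\Omega(1)}$. More precisely, we determine this domination number up to a constant factor when $q \le 1/\log n$, and up to a factor $O(\log\log n)$ for all $q \le 1/2$. We also find the logarithmic asymptotics of the probability that a random set of $\lambda 2^n/n$ vertices is a covering code of radius one. For all $1 + \eps \le \lambda = o(\log n/\log\log n)$ it is $n^{-(1+o(1))2^n/n}$, whatever the value of~$\lambda$, and almost every covering code of this size contains a nearly perfect subcode.
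\end{abstract}

\maketitle

\section{Introduction}

A \emph{cover} of a hypergraph $\HH$ is a set of vertices that meets every edge. Dominating sets in graphs, covering codes and Tur\'an systems are all covers of suitable hypergraphs. If $\HH$ is $d$-uniform and $d$-regular and has $N$ vertices, then each vertex meets $d$ of the $N$ edges, so a cover needs at least $N/d$ vertices. We call this the \emph{volume bound}. By a theorem of Lov\'asz~\cite{Lov} and Stein~\cite{Stein}, there is always a cover with at most $(1 + \log d)N/d$ vertices.

The logarithm cannot be removed in general, but it can be removed in several of the most interesting examples. Hamming codes do this for the hypercube, and Pikhurko~\cite{Pik} did it for Tur\'an $(n,r+1,r)$-systems. Such constructions have to be highly coordinated, since a random set of $\lambda N/d$ vertices misses about an $e^{-\lambda}$ proportion of the edges. It is natural to ask how much freedom they can have. Is there a construction flexible enough to be carried out when half of the vertices, chosen at random, are forbidden? How many covers of size $\lambda N/d$ are there?

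We shall show that if the codegrees of $\HH$ are small, then no such flexibility exists. Our main result, Theorem~\ref{thm:main}, provides a list of only $\exp(o(N/d))$ sets, each meeting most edges, such that every cover of size $O(N/d)$ contains nearly all of some set on the list. In the rest of this section we describe what this implies for the hypercube and for other regular graphs. All logarithms are natural, and \emph{a.a.s.}\ means with probability tending to one.

\subsection{Domination in random subgraphs of the hypercube}

Let $Q_n$ be the graph on $\{0,1\}^n$ in which two vectors are adjacent if they differ in one coordinate, and let $\gamma(G)$ denote the domination number of a graph $G$. The dominating sets of $Q_n$ are the binary \emph{covering codes} of radius one; see the book~\cite{CHLL}. The Hamming code attains the volume bound $2^n/(n+1)$ when $n+1$ is a power of two, and Kabatyanskii and Panchenko~\cite{KP} proved that
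\begin{equation}\label{eq:KP}
\gamma(Q_n) = \big(1 + o(1)\big) \frac{2^n}{n}
\end{equation}
as $n \to \infty$ through all integers.

Let $Q_n(q)$ be the induced subgraph obtained by deleting each vertex of $Q_n$ independently with probability $q$. This is a classical model of a random graph, see for example~\cite{BKL}. For $q \le 1/2$, the two general arguments above show that a.a.s.\ $\gamma(Q_n(q))$ is $\Omega(2^n/n)$ and $O(2^n \log n/n)$. As far as we know, it was open whether the first of these bounds gives the right order, even for $q = 1/2$. In the Erd\H{o}s--R\'enyi random graph, the domination number is known very precisely~\cite{GLS,WG}, and the lower bound comes from the first moment. That argument fails in the hypercube. By adding arbitrary vertices to an optimal code one obtains $n^{\Omega(2^n/n)}$ covering codes of size $2^{n+1}/n$, so the expected number of them that survive in $Q_n(1/2)$ is enormous.

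\begin{thm}\label{thm:cube}
There exist positive constants $c$ and $C$ such that for every $q = q(n) \in (0,1/2]$, a.a.s.
\[
c \left( 1 + \frac{\log n}{\log (1/q) + \log\log n} \right) \frac{2^n}{n} \,\le\, \gamma\big(Q_n(q)\big) \,\le\, C \left( 1 + \frac{\log n}{\log (1/q)} \right) \frac{2^n}{n}.
\]
\end{thm}

The upper bound is easy: one takes a union of cosets of a Hamming code, chosen without looking at the deleted set, and adds the few vertices left undominated. The lower bound shows that for $q \le 1/\log n$ this is optimal up to a constant factor. In particular, it determines when dominating sets of the order of the volume bound exist.

\begin{cor}\label{cor:cube}
Let $q \le 1/2$. If $q \le n^{-\beta}$ for some fixed $\beta > 0$, then a.a.s.\ $\gamma(Q_n(q)) = O(2^n/n)$. If $q = n^{-o(1)}$, then a.a.s.\ $\gamma(Q_n(q)) \gg 2^n/n$.
\end{cor}

For constant $q$, the bounds in Theorem~\ref{thm:cube} differ by a factor of order $\log\log n$. We expect the upper bound to be correct, but we have not been able to close this gap.

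\subsection{The number of covering codes}

Error-correcting codes, which correspond to packings of balls, have been counted using graph containers by Balogh, Treglown, and Wagner~\cite{BTW} and by Dong, Mani, and Zhao~\cite{DMZ}. We are not aware of a comparable result for coverings. One way for a random set of vertices to be a covering code is for it to contain a fixed optimal code, and by~\eqref{eq:KP} this has probability at least $n^{-(1+o(1))2^n/n}$ once the set is large enough. One might expect that a set of, say, a hundred times the optimal size could cover the cube in some much likelier way. Our second theorem shows that it cannot.

\begin{thm}\label{thm:count}
Suppose that $\gamma(Q_n) \le m \ll \frac{\log n}{\log\log n} \cdot \frac{2^n}{n}$. Then the number of dominating sets of size $m$ in $Q_n$ is
\[
\exp\left( - \big(1+o(1)\big) \frac{2^n \log n}{n} \right) \binom{2^n}{m}.
\]
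\end{thm}

The formula is false for $m \ge 3 \cdot 2^n \log n/n$, so the range of $m$ is best possible up to a factor $O(\log\log n)$; see Remark~\ref{rem:range}. We can also describe a typical code of size $m$.

\begin{thm}\label{thm:structure}
Let $\eta > 0$ be fixed and let $m$ be as in Theorem~\ref{thm:count}. Then almost every dominating set of size $m$ in $Q_n$ has a subset of size at most $(1+\eta)2^n/n$ that dominates at least $(1-\eta)2^n$ vertices.
\end{thm}

\subsection{Regular graphs with small codegrees}

The lower bound in Theorem~\ref{thm:cube} uses very little about the hypercube, and the same phenomenon occurs in every regular graph whose codegrees are polynomially smaller than its degree.

\begin{thm}\label{thm:graphs}
For every $\alpha \in (0,1)$ there exists $c > 0$ such that the following holds. Let $G$ be a $d$-regular graph on $N$ vertices in which any two vertices have at most $d^{1-\alpha}$ common neighbours, and let $R$ be a uniformly random subset of $V(G)$. With probability tending to one as $d \to \infty$, every subset of $R$ that dominates all but at most $N/d$ vertices of $G$ has size at least
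\[
\frac{c \log d}{\log\log d} \cdot \frac{N}{d}.
\]
\end{thm}

This applies, for instance, to covering codes of any fixed radius $\rho$, since balls of radius $\rho$ in $Q_n$ have size $\Theta(n^\rho)$ and pairwise intersections of size $O(n^{\rho-1})$. The closest earlier question that we know of is due to Alon~\cite{Alon}, who considered blocking sets inside a random subset of a projective plane and suggested that the container method might be relevant. Our main interest is in hosts such as $Q_n$, where the number of vertices is exponential in the degree and no strong expansion is available.

\subsection{Outline of the paper}

Section~\ref{sec:main} contains the statement of Theorem~\ref{thm:main}, and Section~\ref{sec:proof} its proof. In Section~\ref{sec:random} we apply it to random sets and prove Theorems~\ref{thm:cube} and~\ref{thm:graphs}. In Section~\ref{sec:count} we prove Theorems~\ref{thm:count} and~\ref{thm:structure}.

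\section{The Main Theorem}\label{sec:main}

Our hypergraphs need not be uniform, and they may have repeated edges, which are counted with multiplicity.

\begin{defn}
Let $\alpha \in (0,1)$. A hypergraph $\HH$ with vertex set $V$ and $M$ edges is \emph{$(d,\alpha)$-sparse} if every vertex lies in at most $d$ edges, every two vertices lie together in at most $d^{1-\alpha}$ edges, $M \ge d^{1+\alpha}$, and $|V| \le dM$. For such a hypergraph we write
\[
\tau = M/d
\]
for the volume bound, and we call $B \subseteq V$ an \emph{almost-cover} if at most $d^{-\alpha}M$ edges are disjoint from $B$.
\end{defn}

\begin{defn}
A set $X \subseteq V$ is an \emph{$(\eps,\eta)$-core} of $B$ if $|X \setminus B| \le \eps\tau$ and $X$ meets at least $(1-\eta)M$ edges.
\end{defn}

Note that such a core has at least $(1-\eta)\tau$ elements.

\begin{thm}\label{thm:main}
For every $\alpha \in (0,1)$ there exist $c \in (0,\alpha)$ and $d_0$ such that the following holds. Let $\HH$ be a $(d,\alpha)$-sparse hypergraph with $d \ge d_0$, and let $\lambda \ge 1$, $\eta \in (0,1/2]$, and $\eps \in (0,1/\log d]$ satisfy
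\begin{equation}\label{eq:range}
\frac{\lambda}{\eta} \log \frac{1}{\eps} \le c \log d.
\end{equation}
Then there is a family $\X$ of at most $e^{\eps\tau}$ subsets of $V(\HH)$ such that every almost-cover of size at most $\lambda\tau$ has an $(\eps,\eta)$-core in $\X$.
\end{thm}

Some bound on the codegrees is necessary. If $\HH$ consists of $\tau$ disjoint $d$-sets, each repeated $d$ times, then a cover may choose its vertex from each of these sets freely. Some bound on $\lambda$ is also necessary, because in a $d$-uniform $d$-regular hypergraph a random set of size $\tau \log d$ is typically an almost-cover.

As in the work of Kleitman and Winston~\cite{KW}, and in the hypergraph container theorems of Balogh, Morris, and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST}, the family $\X$ is small because each of its members is determined by a small \emph{fingerprint} taken from $B$. Indeed, the complement of a cover is an independent set, and the complement of its core is an approximate container for it. However, the usual container theorems (see~\cite{CS} for a recent form) are not suited to this setting. The edges may be as large as the degrees, and the independent sets in question contain all but an $O(1/d)$ proportion of the vertices.

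\section{Proof of the main theorem}\label{sec:proof}

It is enough to find a small family that contains a core for half of any given collection of almost-covers, since this can then be repeated. We shall therefore prove the following statement.

\begin{prop}\label{prop:main}
Under the assumptions of Theorem~\ref{thm:main}, let $B$ be a random almost-cover of size at most $\lambda\tau$, with an arbitrary distribution. Then there is a family $\X_0$ of at most $e^{\eps\tau/2}$ sets such that, with probability at least $1/2$, the set $B$ has an $(\eps,\eta)$-core in $\X_0$.
\end{prop}

Let us first sketch the argument. We reveal a sequence of sparse random samples of $B$, and let $X$ be the set of vertices that at some point become almost certain to lie in $B$. We must show that $X$ meets most edges. The key observation is that the edges through a vertex $x$ are nearly disjoint outside $x$. A single sample therefore gives accurate estimates of averages, over these edges, of simple functions of the rest of $B$. Once such an average is known, it is uncorrelated with the event $x \in B$. So if that event is still in doubt, then any pattern which is often seen on an edge together with $x$ must also be seen, not much less often, without $x$. If $X$ missed many edges, we could in this way remove the elements of $B$ from such edges one at a time, and conclude that $B$ misses too many edges to be an almost-cover.

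Revealing a random sample in order to reduce correlations is a known idea, see Montanari~\cite{Mon} and Raghavendra and Tan~\cite{RT}. It was used for lower tail problems by Kozma and Samotij~\cite{KS}, and Nenadov~\cite{Nen} builds containers from small random samples. Our estimators are of the kind used in population recovery~\cite{DRWY,MS}. The main difficulty here is that the events we care about are far rarer than the error term that the usual correlation bounds would give.

\subsection{The Sampling Process}

Set $c = 10^{-6}\alpha$, assume that $d$ is sufficiently large, and fix $\HH$, $\lambda$, $\eta$, $\eps$, and $B$ as in Proposition~\ref{prop:main}. Let
\[
K = \lceil 32\lambda/\eta \rceil, \qquad r = 300K, \qquad \delta = \eps^3, \qquad \theta = \eps^9,
\]
and
\[
W = 2\lceil 60 \log d \rceil, \qquad L_0 = \lceil \log d \rceil \, rW, \qquad L = L_0 + KW.
\]
We have $K \ge 64$ and $r \le 10^4 \lambda/\eta$. It follows from~\eqref{eq:range} and $\eps \le 1/\log d$ that
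\begin{equation}\label{eq:params}
\eps^{-r} \le d^{\alpha/100}, \qquad \lambda \le r + 1 \le \log d \le \eps^{-1}, \qquad L \le \eps^{-4}.
\end{equation}
For an edge $e$, write $B_e = B \cap e$ and $m_e = |B_e|$. Since all degrees are at most $d$,
\begin{equation}\label{eq:mean}
\sum_{e \in \HH} m_e \le d|B| \le \lambda M.
\end{equation}

\begin{Samp}
Given $B$, let $T_1, \ldots, T_L$ be independent random subsets of $B$, each containing every element of $B$ independently with probability $\theta$. We say that a random object is \emph{known at time $t$} if it is a function of $(T_1, \ldots, T_t)$. For $0 \le t \le L$, let
\[
\nu_x^t = \Pr\big( x \in B \mid T_1, \ldots, T_t \big) \qquad \text{and} \qquad \nu^t(e) = \sum_{x \in e} \nu_x^t.
\]
For $\kappa \in \{\delta, 1/2\}$, let
\[
X_\kappa^t = \big\{ x \in V \colon \nu_x^s > 1 - \kappa \text{ for some } s \le t \big\},
\]
and abbreviate $X^t = X_\delta^t$ and $Y^t = X_{1/2}^t$. Finally, let $G_e^t$ be the indicator of the event that $|Y^t \cap e| \le K$ and $\nu^s(e) \le K$ for all $s \le t$.
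\end{Samp}

The sequences $\nu_x^t$ and $\nu^t(e)$ are nonnegative martingales. The sets $X_\kappa^t$ and the indicators $G_e^t$ are known at time $t$; the former increase with $t$ and the latter decrease. The fingerprint of $B$ will be $(T_1, \ldots, T_L)$ and its core will be $X^L$.

\begin{lemma}\label{lem:stop}
For every $x \in V$ and $\kappa \in \{\delta,1/2\}$,
\[
\Pr\big(x \in X_\kappa^L\big) \le 2\,\Pr(x \in B) \qquad \text{and} \qquad \Pr\big(x \in X_\kappa^L \setminus B\big) \le 2\kappa\, \Pr(x \in B).
\]
\end{lemma}

\begin{proof}
By conditioning on the samples up to the first time at which $\nu_x^s > 1 - \kappa$, we see that $\Pr(x \in X_\kappa^L \setminus B) \le \kappa \Pr(x \in X_\kappa^L)$. Hence $\Pr(x \in B) \ge (1-\kappa)\Pr(x \in X_\kappa^L)$, and both bounds follow.
\end{proof}

We say that $x$ \emph{jumps} at time $t$ if $\nu_x^{t+1} > 2\nu_x^t$, and that $x$ is \emph{unstable} if it jumps at least $W/2$ times in total.

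\begin{lemma}\label{lem:jump}
For every $x \in V$, the probability that $x$ lies in $B$ and is unstable is at most $d^{-3}$.
\end{lemma}

\begin{proof}
Let $\omega = 3/\sqrt{8}$. For $a,b \ge 0$ we have $\sqrt{ab} \le (a+b)/2$, and if $b > 2a$ then $\omega\sqrt{ab} \le (a+b)/2$. Apply this with $a = \nu_x^t$ and $b = \nu_x^{t+1}$. If $j_t$ denotes the number of jumps of $x$ before time $t$, it follows that $\omega^{j_t}\sqrt{\nu_x^t}$ is a supermartingale. The probability in question is therefore
\[
\Ex\big[ \nu_x^L \cdot \one[j_L \ge W/2] \big] \le \omega^{-W/2}\, \Ex\Big[ \omega^{j_L} \sqrt{\nu_x^L} \Big] \le \omega^{-W/2} \le d^{-3},
\]
since $\log \omega > 1/20$.
\end{proof}

\subsection{The deletion lemma}

For a family of random variables $(Z_e)_{e \in \HH}$, define
\[
\av{Z_e} = \frac{1}{M} \sum_{e \in \HH} \Ex\big[ (1-\theta)^{m_e} Z_e \big].
\]
The factor $(1-\theta)^{m_e}$ suppresses edges that contain very many elements of $B$. It is close to one for typical edges.

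\begin{defn}
A \emph{test} on an edge $e$ is a nonnegative function $P$ on the subsets of $e$ that has the form
\[
P(S) = \sum_{I \subseteq S, \, |I| \le r} p_I
\]
for some real coefficients $p_I$, and satisfies $P(S) \le 3^r$ whenever $|S| \le r$.
\end{defn}

The first condition says that $P$ is a polynomial of degree at most $r$ in the indicator vector of $S$. By M\"obius inversion, the second implies that $|p_I| \le 6^r$. The following lemma compares the frequency of a pattern accompanied by one further uncertain vertex with the frequency of the pattern alone.

\begin{lemma}\label{lem:delete}
Let $\kappa \in \{\delta,1/2\}$ and $0 \le s \le L - W$. For each edge $e$, let $P_e$ be a test on $e$ that is known at time $s$. Then
\begin{equation}\label{eq:delete}
\Av{ G_e^{s+W} \sum_{x \in B_e \setminus X_\kappa^{s+W}} P_e\big(B_e \setminus \{x\}\big) } \le \frac{4K}{\kappa} \av{ G_e^s P_e(B_e) } + \eps^{3r}.
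\end{equation}
\end{lemma}

\begin{proof}
Let $p_{e,I}$ be the coefficients of $P_e$, with $p_{e,I} = 0$ for $|I| > r$, and put
\[
\phi_e(S) = (1-\theta)^{|S|} P_e(S) \qquad \text{and} \qquad \hat\phi_e(I) = p_{e,I} \left( \frac{1-\theta}{\theta} \right)^{|I|}.
\]
If $I$ is a $\theta$-random subset of $S$, then $\Ex\, \hat\phi_e(I) = \phi_e(S)$. Moreover $|\hat\phi_e| \le F$, where $F = (6/\theta)^r \le \eps^{-10r}$, and so $0 \le \phi_e \le F$. For $x \in V$ and $t \ge s$, define
\[
\Phi_x^t = \sum_{e \ni x} G_e^t\, \phi_e\big( B_e \setminus \{x\} \big) \qquad \text{and} \qquad \hat\Phi_x^t = \sum_{e \ni x} G_e^t\, \hat\phi_e\big( (T_{t+1} \cap e) \setminus \{x\} \big),
\]
the latter for $t < L$ only. Note that $\hat\Phi_x^t$ is known at time $t+1$.

\begin{claim*}
Conditionally on $(B, T_1, \ldots, T_t)$, the variable $\hat\Phi_x^t$ has mean $\Phi_x^t$ and variance at most $\sigma^2$, where $\sigma = F \eps^{-5} d^{1-\alpha/2}$.
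\end{claim*}

\begin{proof}[Proof of claim]
The statement about the mean is clear. Let $\xi_e$ be the term of $\hat\Phi_x^t$ indexed by $e$, and let $u_e = |B_e \setminus \{x\}|$. The variables $\xi_e$ and $\xi_f$ are independent unless $f$ contains a vertex of $B_e \setminus \{x\}$. By the codegree condition, this happens for at most $u_e d^{1-\alpha}$ edges $f \ni x$, counting $f = e$. Using $2\Cov(\xi_e,\xi_f) \le \Var \xi_e + \Var \xi_f$, we get
\[
\Var \hat\Phi_x^t \le d^{1-\alpha} \sum_{e \ni x} u_e \Var \xi_e \le d^{1-\alpha} F^2 \sum_{e \ni x} u_e \, \Pr\big( \Bin(u_e,\theta) \le r \big).
\]
The identity
\[
(u+1)\, \Pr\big( \Bin(u,\theta) = j \big) = \frac{j+1}{\theta}\, \Pr\big( \Bin(u+1,\theta) = j+1 \big)
\]
shows that each of the at most $d$ terms in the last sum is at most $(r+1)/\theta \le \eps^{-10}$.
\end{proof}

Fix $t$ with $s \le t < s + W$, and let $h_x^t$ be the indicator of the event
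\[
\nu_x^{t+1} \le \min\big\{ 2\nu_x^t, \, 1 - \kappa \big\}.
\]
Put $D_x = h_x^t \cdot \big( \one[x \in B] - \nu_x^{t+1} \big)$. Both $h_x^t$ and $\hat\Phi_x^t$ are known at time $t+1$, so $\Ex[ D_x \hat\Phi_x^t ] = 0$ by the definition of $\nu_x^{t+1}$. Furthermore, $|D_x| \le \one[x \in B] + 2\nu_x^t$, and the right-hand side is a function of $(B, T_1, \ldots, T_t)$. The claim now gives
\[
\Ex\big[ D_x \Phi_x^t \big] = \Ex\big[ D_x (\Phi_x^t - \hat\Phi_x^t) \big] \le 3\sigma\, \Pr(x \in B).
\]
On the other hand, $D_x \ge \kappa h_x^t$ if $x \in B$, and $D_x \ge -2\nu_x^t$ if $x \notin B$. As $\Phi_x^t \ge 0$, it follows that
\[
\kappa\, \Ex\big[ \one[x \in B]\, h_x^t \Phi_x^t \big] \le 2\, \Ex\big[ \one[x \notin B]\, \nu_x^t \Phi_x^t \big] + 3\sigma\, \Pr(x \in B).
\]
We sum this over $x \in V$. By the definition of $G_e^t$,
\[
\sum_{x \notin B} \nu_x^t \Phi_x^t = \sum_{e \in \HH} G_e^t\, \phi_e(B_e) \sum_{x \in e \setminus B} \nu_x^t \le K \sum_{e \in \HH} G_e^s\, \phi_e(B_e),
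\]
and since $|B| \le \lambda M/d$ we obtain
\begin{equation}\label{eq:onetime}
\frac{1}{M}\, \Ex \sum_{x \in B} h_x^t \Phi_x^t \le \frac{2K}{\kappa} \av{ G_e^s P_e(B_e) } + \frac{3\sigma\lambda}{\kappa d}.
\end{equation}

It remains to average over $t$. Since $(1-\theta)^{m_e} \le (1-\theta)^{m_e - 1}$, the left-hand side of~\eqref{eq:delete} is at most
\[
\frac{1}{M}\, \Ex \sum_{x \in B \setminus X_\kappa^{s+W}} \Phi_x^{s+W}.
\]
By Lemma~\ref{lem:jump}, the unstable vertices contribute at most $M^{-1} |V| \cdot d^{-3} \cdot dF \le F/d$ to this expression. Every other vertex $x$ in the sum has $h_x^t = 1$ for at least half of the times $t \in \{s, \ldots, s+W-1\}$, and $\Phi_x^{s+W} \le \Phi_x^t$ for all of these times. Hence these vertices contribute at most twice the right-hand side of~\eqref{eq:onetime}. Finally, by~\eqref{eq:params},
\[
\frac{6\sigma\lambda}{\kappa d} + \frac{F}{d} \le 7 \eps^{-9} F d^{-\alpha/2} \le \eps^{-11r} \cdot \eps^{50r} \le \eps^{3r},
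\]
which proves~\eqref{eq:delete}.
\end{proof}

\subsection{Emptying an edge}

We shall remove the elements of $B$ from an edge in two stages. Removing an element of $Y^t$ may cost a factor of about $1/\delta$, but there are at most $K$ such vertices on the edge and their pattern is described exactly by a test. Removing any other element is much cheaper, but the relevant events can only be approximated by tests. We deal with $Y^t$ first, so that the errors of approximation can be measured relative to
\[
\rho(t) = \av{ g_e^t }, \qquad \text{where} \qquad g_e^t = G_e^t \cdot \one\big[ B_e \cap Y^t = \emptyset \big].
\]
Note that $g_e^t$ is non-increasing in $t$.

\begin{lemma}\label{lem:first}
If the expected number of edges disjoint from $X^L$ is at least $\eta M/4$, then $\rho(L_0) \ge \eps^r$.
\end{lemma}

\begin{proof}
Let $Y = Y^{L_0}$. For $t \ge L_0$ and $0 \le k \le K$, define
\[
c_k(t) = \av{ G_e^t \cdot \one[X^t \cap e = \emptyset] \cdot \one[ |B_e \cap Y| = k ] },
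\]
which is non-increasing in $t$. Doob's maximal inequality gives $\Pr(\max_t \nu^t(e) > K) \le \Ex[m_e]/K$, and Lemma~\ref{lem:stop} with Markov's inequality gives $\Pr(|Y^L \cap e| > K) \le 2\Ex[m_e]/K$. Also $1 - (1-\theta)^{m_e} \le \theta m_e \le m_e/K$. By~\eqref{eq:mean} and our assumption,
\begin{equation}\label{eq:start}
\sum_{k=0}^K c_k(L) = \av{ G_e^L \cdot \one[X^L \cap e = \emptyset] } \ge \frac{\eta}{4} - \frac{4\lambda}{K} \ge \frac{4}{K}.
\end{equation}

For $L_0 \le s \le L - W$ and $1 \le k \le K$, the function
\[
P_e(S) = G_e^s \cdot \one[X^s \cap e = \emptyset] \cdot \one\big[ |S \cap Y| = k-1 \big]
\]
is known at time $s$. It is a test, because it takes values in $\{0,1\}$ and depends on at most $K$ coordinates. Lemma~\ref{lem:delete} with $\kappa = \delta$ therefore gives
\[
k \cdot c_k(s+W) \le \frac{4K}{\delta}\, c_{k-1}(s) + \eps^{3r} \le \eps^{-4} c_{k-1}(s) + \eps^{3r}.
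\]
Iterating, we get $c_k(L) \le c_k(L_0 + kW) \le \eps^{-4k} \big( c_0(L_0) + \eps^{3r} \big)$. Together with~\eqref{eq:start}, this yields
\[
c_0(L_0) + \eps^{3r} \ge \frac{4\eps^{4K}}{K(K+1)} \ge 2\eps^r.
\]
Since $\rho(L_0) \ge c_0(L_0)$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:second}
If $\rho(L_0) \ge \eps^r$, then the expected number of edges disjoint from $B$ is at least $\eps^{2r} M$.
\end{lemma}

\begin{proof}
The function $\rho$ is non-increasing, $\rho(0) \le 1$, and $\rho(L_0) \ge d^{-\alpha/100} > 2^{-\lceil \log d \rceil}$. So there is a time $s \le L_0 - rW$ such that, writing $\rho = \rho(s)$,
\begin{equation}\label{eq:plateau}
\rho(s + rW) \ge \rho/2 \qquad \text{and} \qquad \rho \ge \eps^r.
\end{equation}

Let $Q$ be a polynomial in one variable, of degree at most $r - K$, such that $0 \le Q(u) \le 3^u$ for all integers $u \ge 0$. Then $P_e(S) = G_e^t \cdot \one[S \cap Y^t = \emptyset] \cdot Q(|S|)$ is a test that is known at time $t$. If $g_e^{t+W} = 1$, then no element of $B_e$ lies in $Y^{t+W}$. Hence Lemma~\ref{lem:delete} with $\kappa = 1/2$ shows that, for $t \le L - W$,
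\begin{equation}\label{eq:Q}
\av{ g_e^{t+W} m_e Q(m_e - 1) } \le 8K \av{ g_e^t Q(m_e) } + \eps^r \rho.
\end{equation}
We shall apply this to the quantities
\[
a_j(t) = \Av{ g_e^t \binom{m_e}{j} } \qquad \text{and} \qquad b_k(t) = \av{ g_e^t \cdot \one[m_e = k] },
\]
both of which are non-increasing in $t$.

First take $Q(u) = \binom{u}{j-1}$. Since $\eps^r \le 1/r!$ by~\eqref{eq:params}, inequality~\eqref{eq:Q} gives $j \cdot a_j(t+W) \le 8K a_{j-1}(t) + \rho/r!$. As $a_0(s) = \rho$, induction on $j$ shows that
\begin{equation}\label{eq:moments}
a_j(s + jW) \le \frac{(9K)^j}{j!}\, \rho \qquad \text{for } 0 \le j \le 236K.
\end{equation}

Next, let $1 \le k \le 36K$, put $J = k + 200K$, and take
\[
Q(u) = \binom{u}{k-1} \binom{u-k}{200K},
\]
where the binomial coefficients are regarded as polynomials in $u$. Then $Q(u) = 0$ for integers $0 \le u < k-1$, and $Q(k-1) = 1$ because $200K$ is even. For integers $u \ge k$,
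\[
0 \le Q(u) \le \binom{u}{k-1} \binom{u-k+1}{200K+1} = \binom{J}{k-1} \binom{u}{J}.
\]
This upper bound is either zero or a trinomial coefficient, so it is at most $3^u$. Thus~\eqref{eq:Q} applies to $Q$, and for all integers $u \ge 0$ we have
\[
\one[u = k-1] \le Q(u) \le \one[u = k-1] + 2^J \binom{u}{J}.
\]
Let $s_1 = s + 236KW$. By~\eqref{eq:moments}, for $t \ge s_1$,
\[
2^J a_J(t) \le \left( \frac{18eK}{J} \right)^J \rho \le e^{-200K} \rho.
\]
Setting $\zeta = 2e^{-200K}\rho$, we deduce from~\eqref{eq:Q} that
\[
k \cdot b_k(t+W) \le 8K \big( b_{k-1}(t) + \zeta \big) \qquad \text{for } s_1 \le t \le L - W.
\]
Now let $s_2 = s + rW$, so that $s_2 \ge s_1 + 36KW$. Iterating the last inequality, we find that for $0 \le k \le 36K$,
\begin{equation}\label{eq:bk}
b_k(s_2) \le b_k(s_1 + kW) \le \frac{(8K)^k}{k!}\, b_0(s_1) + \zeta \sum_{i=1}^k \frac{(8K)^i}{i!} \le e^{8K} \big( b_0(s_1) + \zeta \big).
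\end{equation}

On the other hand, $\sum_k b_k(s_2) = \rho(s_2) \ge \rho/2$ by~\eqref{eq:plateau}, while $\sum_k k\, b_k(s_2) = a_1(s_2) \le 9K\rho$ by~\eqref{eq:moments}. The terms $b_k(s_2)$ with $k > 36K$ therefore sum to at most $\rho/4$, and~\eqref{eq:bk} gives
\[
\rho/4 \le 37K e^{8K} \big( b_0(s_1) + \zeta \big).
\]
Since $K \ge 64$, it follows that $b_0(s_1) \ge e^{-9K}\rho \ge \eps^{2r}$. The expected number of edges disjoint from $B$ is at least $b_0(s_1) M$, so we are done.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:main} and Theorem~\ref{thm:main}}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The set $B$ is an almost-cover, and $d^{-\alpha} < \eps^{2r}$ by~\eqref{eq:params}. Lemmas~\ref{lem:first} and~\ref{lem:second} thus imply that the expected number of edges disjoint from $X^L$ is less than $\eta M/4$. By Lemma~\ref{lem:stop} and~\eqref{eq:params}, we also have
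\[
\Ex\, |X^L \setminus B| \le 2\delta\lambda\tau \le 2\eps^2\tau \qquad \text{and} \qquad \Ex \sum_{t=1}^L |T_t| \le L\theta\lambda\tau \le \eps^4\tau.
\]
By Markov's inequality, with probability at least $3/4 - 3\eps \ge 1/2$, the set $X^L$ is an $(\eps,\eta)$-core of $B$ and $\sum_t |T_t| \le \eps^3\tau$.

Let $\X_0$ consist of the values that $X^L$ takes on the sequences $(T_1, \ldots, T_L)$ of total size at most $\eps^3\tau$. Each such sequence corresponds to a subset of $V \times [L]$, which is a set of size at most $d^2\tau\eps^{-4}$. Hence
\[
|\X_0| \le \big( e d^2 \eps^{-7} \big)^{\eps^3\tau} \le \exp\big( 3\eps^3\tau \log d \big) \le e^{\eps\tau/2},
\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with $\X = \emptyset$. As long as some almost-covers of size at most $\lambda\tau$ have no $(\eps,\eta)$-core in $\X$, apply Proposition~\ref{prop:main} to the uniform distribution on these sets, and add the resulting family $\X_0$ to $\X$. Each round at least halves their number, so there are at most $|V| + 1 \le M^2$ rounds. Since $M \ge d^{1+\alpha}$, we have $\tau \ge M^{\alpha/2}$, and $\eps \ge M^{-\alpha/100}$ by~\eqref{eq:params}. Thus $M^2 \le e^{\eps\tau/2}$ for large $d$, and $|\X| \le e^{\eps\tau}$.
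\end{proof}

\section{Covers in random sets}\label{sec:random}

In this section we prove Theorems~\ref{thm:cube} and~\ref{thm:graphs}. Both lower bounds are special cases of the following statement about hypergraphs.

\begin{thm}\label{thm:random}
For every $\alpha \in (0,1)$ there exist $c' \in (0,1)$ and $d_0$ such that the following holds. Let $\HH$ be a $(d,\alpha)$-sparse hypergraph with $d \ge d_0$, let $q \in (0,1/2]$, and suppose that
\[
1 \le \lambda \le \frac{c' \log d}{\log(1/q) + \log\log d}.
\]
Let $R$ be obtained from $V(\HH)$ by deleting each vertex independently with probability $q$. Then the probability that $R$ contains an almost-cover of size at most $\lambda\tau$ is at most
\[
\exp(-q\tau/20) \le \exp\big( -d^{\alpha/2}/20 \big).
\]
\end{thm}

\begin{proof}
Let $c$ be given by Theorem~\ref{thm:main} and set $c' = c/2$, $\eta = 1/2$, and $\eps = q/\log d$. Then~\eqref{eq:range} holds; let $\X$ be the resulting family. If $R$ contains an almost-cover of size at most $\lambda\tau$, then some $X \in \X$ satisfies $|X| \ge \tau/2$ and $|X \setminus R| \le \eps\tau \le q|X|/2$. For a fixed $X$, Chernoff's inequality (see~\cite{AS}) bounds the probability of this by $e^{-q|X|/8} \le e^{-q\tau/16}$. Since $|\X| \le e^{q\tau/100}$ for large $d$, the first bound follows. For the second, note that $\tau \ge d^\alpha$, and that $\lambda \ge 1$ forces $q \ge d^{-c'} \ge d^{-\alpha/2}$.
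\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Let $\HH$ be the hypergraph of closed neighbourhoods in $G$. It has $N$ vertices and $N$ edges, its degrees equal $d+1$, and its codegrees are at most $d^{1-\alpha} + 2$. Counting paths of length two from a fixed vertex gives $d(d-1) \le N d^{1-\alpha}$. Hence $\HH$ is $(d+1,\alpha/2)$-sparse when $d$ is large. A set that dominates all but at most $N/d$ vertices is an almost-cover of $\HH$, so the result follows from Theorem~\ref{thm:random} with $q = 1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Let $R$ be the vertex set of $Q_n(q)$, and let $R_0$ and $R_1$ consist of its vectors of even and odd weight, respectively.

We begin with the lower bound. A.a.s.\ $M = |R_0|$ is at least $2^n/5$; fix such an outcome of $R_0$. Each vertex dominates at most $n$ elements of $R_0$, so $\gamma(Q_n(q)) \ge M/n$. Let $c'$ be given by Theorem~\ref{thm:random} for $\alpha = 1/2$, and put
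\[
\lambda = \frac{c' \log n}{\log(1/q) + \log\log n}.
\]
It suffices to show that if $\lambda \ge 1$, then a.a.s.\ $\gamma(Q_n(q)) > \lambda M/n$.

Let $\HH$ be the hypergraph on the set of all vectors of odd weight whose edges are the neighbourhoods in $Q_n$ of the elements of $R_0$. Its degrees are at most $n$ and its codegrees are at most $2$, so it is $(n,1/2)$-sparse, with $\tau = M/n$. Suppose that $D$ is a dominating set of $Q_n(q)$ with $|D| \le \lambda\tau$. Every element of $R_0 \setminus D$ has a neighbour in $D \cap R_1$. So $D \cap R_1$ misses at most $|D| \le n^{-1/2}M$ edges of $\HH$, and is an almost-cover. As $R_1$ is independent of $R_0$, Theorem~\ref{thm:random} shows that a.a.s.\ there is no such $D$.

For the upper bound, choose $a$ with $2^a \le n+1 < 2^{a+1}$, and a linear map $\pi \colon \FF_2^n \to \FF_2^a$ under which every nonzero vector is the image of a unit vector. Each fibre of $\pi$ dominates $Q_n$ and has size $2^{n-a} \le 2^{n+1}/n$. Let $k = \lceil 2\log n/\log(1/q) \rceil$, which is at most $2^a$ for large $n$, and let $U$ be a union of $k$ fibres. Every closed neighbourhood contains at least $k$ elements of $U$. The expected number of vertices not dominated by $U \cap R$ is therefore at most $q^k 2^n \le 2^n/n^2$, and a.a.s.\ there are at most $2^n/n$ of them. Adding those that lie in $R$ to $U \cap R$, we obtain a dominating set of $Q_n(q)$ of size at most $(2k+1)2^n/n$.
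\end{proof}

\section{The typical structure of covering codes}\label{sec:count}

A core consists of at least about $2^n/n$ prescribed vertices, each of which lies in a random set of size $m$ with probability $n^{-1+o(1)}$. Since there are few cores, this observation gives both of the remaining theorems.

\begin{proof}[Proof of Theorems~\ref{thm:count} and~\ref{thm:structure}]
Let $N = 2^n$, $d = n+1$, and $\tau = N/d$. The hypergraph of closed neighbourhoods in $Q_n$ has codegrees at most $2$, so it is $(d,1/2)$-sparse. Let $B$ be a uniformly random set of $m$ vertices, and let $p$ be the probability that $B$ is dominating. Fix a dominating set of size $k = \gamma(Q_n) \le m$. Considering the event that $B$ contains it, and using~\eqref{eq:KP}, we get
\begin{equation}\label{eq:lower}
p \ge \binom{N}{k}^{-1} \ge \left( \frac{k}{eN} \right)^k = \exp\big( -(1+o(1))\, \tau \log d \big).
\end{equation}

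Fix $\eta \in (0,1)$, and put $\lambda = m/\tau$ and $\eps = 1/\log d$. Since $1 \le \lambda \ll \log d/\log\log d$, we may apply Theorem~\ref{thm:main}, with $\eta/2$ in place of $\eta$, when $n$ is large. We obtain a family $\X$ of size $e^{o(\tau)}$ containing an $(\eps,\eta/2)$-core of every dominating set of size $m$.

A given set of $j$ vertices lies in $B$ with probability at most $(m/N)^j$, and $1/d \le m/N \le (\log d)/d$. Summing over the possible values of $X \cap B$, we find that, uniformly over all sets $X$ with $|X| \ge \tau/2$,
\begin{equation}\label{eq:core}
\Pr\big( |X \setminus B| \le \eps\tau \big) \le 2^{|X|} \left( \frac{m}{N} \right)^{|X| - \eps\tau} = \exp\big( -(1+o(1))\, |X| \log d \big).
\end{equation}
Every core has at least $(1-\eta/2)\tau$ elements, so a union bound over $\X$ gives
\[
p \le \exp\big( -(1 - \eta/2 - o(1))\, \tau \log d \big).
\]
As $\eta$ was arbitrary, this and~\eqref{eq:lower} prove Theorem~\ref{thm:count}.

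By~\eqref{eq:lower} and~\eqref{eq:core}, the probability that $B$ has a core $X \in \X$ with $|X| > (1+\eta)\tau$ is $o(p)$. So almost every dominating set $B$ of size $m$ has a core $X$ with $|X| \le (1+\eta)\tau$. The set $X \cap B$ then has at most $(1+\eta)2^n/n$ elements, and it dominates at least
\[
(1 - \eta/2)N - d \cdot \eps\tau \ge (1-\eta)N
\]
vertices. This proves Theorem~\ref{thm:structure}.
\end{proof}

\begin{remark}\label{rem:range}
Suppose that $m \ge 3N \log n/n$, and choose $B$ in two rounds of about $m/2$ vertices each. With probability at least $1/2$, the first round leaves at most $u = \lfloor N n^{-5/4} \rfloor$ vertices undominated. The second round picks all of them with probability at least $\binom{N}{u}^{-1} = e^{-o(N/n)}$. Hence $p = e^{-o(N/n)}$, and the conclusion of Theorem~\ref{thm:count} fails for such $m$.
\end{remark}

\end{document}
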